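\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sk}{\mathsf k}
\newcommand{\mn}{^{\mathrm m}}
\newcommand{\os}{^{\mathrm o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[On Long's hypothesis for mountain waves]{On Long's hypothesis for mountain waves: The obstruction by trapped lee waves}
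\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 76B70, 86A10, 35J61, 34B20}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.}
Long's hypothesis states that a steady stratified flow over a ridge is undisturbed far upstream. We examine it for the nonlinear Boussinesq equations in a half-plane, with wind and stability that vary arbitrarily in a layer of finite depth. If the atmosphere has no trapped mode, and is not on the verge of having one, then every low ridge carries exactly one small steady flow obeying the hypothesis. If it has one trapped mode, the hypothesis fails generically: there is no such flow, however low the ridge. The cause is a resonance between the mean flow induced by the lee waves and the vertically propagating waves of infinite length. The proof combines the Weyl--Titchmarsh construction of Lyra's Green's function, due to Constantin and Weber, with Lindel\"of's theorem and an almost conserved wave action.
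\end{quote}

\section{Introduction}

A stably stratified wind that crosses a ridge sets up a pattern of gravity waves. Part of the wave energy escapes upwards. If the stability decreases or the wind increases sufficiently with height, another part is caught near the ground and forms a long train of trapped lee waves \cite{Scorer}. The steady nonlinear theory of these flows rests on an assumption of Long \cite{Long53,Long55}: far upstream the wind and the stratification are the prescribed ones, and no waves are present. Density and Bernoulli function are then known on every streamline, and the equations of motion reduce to one semilinear elliptic equation, which goes back to Dubreil-Jacotin \cite{DJ}.

The validity of this hypothesis of no upstream influence is an old question; see \cite{Baines}. Benjamin \cite{Benjamin} argued that in a channel the creation of lee waves is accompanied by a disturbance travelling upstream. McIntyre \cite{McIntyre} expanded the initial value problem to second order for uniform wind and stability. He found lasting columnar disturbances in a channel, but only a transient upstream influence in an unbounded fluid. As for the steady problem, small flows over an obstacle in a channel can be obtained by center manifold reduction \cite{Mielke}. In a half-plane with uniform wind and stability Long's equation is linear, and its solutions were studied by Miles and Huppert \cite{Miles,MH}. These results speak for the hypothesis in an unbounded atmosphere. A uniform atmosphere, however, traps no waves.

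For profiles that depend on height, Constantin and Weber \cite{CW} recently gave a rigorous linear theory in the half-plane. They diagonalize the vertical operator by the Weyl--Titchmarsh transform and, following Lyra \cite{Lyra}, solve for each oscillatory mode with the kernel that vanishes upstream. On the nonlinear side there are particular exact solutions \cite{Constantin} and simulations. In the simulations of Nance and Durran \cite{ND}, trapped waves of finite amplitude fail to become stationary, which they attribute to an interaction with nonstationary waves. To our knowledge it has remained open whether the nonlinear steady problem, with a given ridge and given non-uniform profiles, has a solution obeying Long's hypothesis, even for an arbitrarily low ridge. Center manifold theory does not apply, because continuous spectrum joins the oscillatory modes to the evanescent ones.

We obtain three results, collected in Theorem~\ref{thm:main}. First, without trapped modes the hypothesis is consistent and determines the small flow uniquely. Second, we attach an explicit number $\gamma_j$ to each trapped mode, and show that no small flow obeying the hypothesis has a persistent lee wave train if these numbers have a common sign. Third, and this is the main point, suppose that there is one trapped mode, with wavenumber $\kappa_1$, and that $\gamma_1\ne0$, which is true generically. Then for every ridge shape $h_0$ with $\hat h_0(\kappa_1)\neq0$ there is a fixed $L^\infty$-neighborhood of the background flow that contains no steady flow over $\varepsilon h_0$ obeying the hypothesis, for any $\varepsilon\neq0$. In particular, the classical linear lee wave solution is not the first term of a family of exact solutions with the same upstream state.

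The starting point is the Green's function of \cite{CW}. It is noted there that this function decays only like $1/x$. We identify the tail as a Hilbert transform of rank one, so that every bounded flow defines a bounded holomorphic function, and Lindel\"of's theorem then carries information from far upstream to far downstream. That modulated waves force long internal waves is known from formal asymptotics \cite{Bretherton,HY}. To exclude a slow decay of the lee waves we use Whitham's wave action \cite{Whitham} and a modulation argument patterned on the stability theory of small solitons \cite{SW,GNT}, with $x$ in the role of time.

Section~\ref{sec:eq} formulates the problem. In Section~\ref{sec:formal} we recall the transform and explain the obstruction formally, and in Section~\ref{sec:ex} we check our assumptions in examples and show that $\gamma_1\neq0$ is generic. Section~\ref{sec:rig} contains the theorem and its proof. Two lemmas are proved in the appendices.

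\section{The governing equations and Long's hypothesis}\label{sec:eq}

A \emph{ridge} is a function $h\in C^3(\R)$ supported in $[-1,1]$; this fixes the unit of length. We write $\|h\|=\|h\|_{C^3}$ and $\hat h(k)=\int e^{-ikx}h(x)\dd x$. In $\Omega=\{z>h(x)\}$ the steady Boussinesq equations for velocity $(u,w)$, pressure $p$ and buoyancy $b$ are
\begin{equation}\label{eq:B}
\begin{gathered}
uu_x+wu_z=-p_x,\qquad uw_x+ww_z=-p_z+b,\\
ub_x+wb_z=0,\qquad u_x+w_z=0,
\end{gathered}
\end{equation}
with $w=h'u$ on $\partial\Omega$. The background state has wind $U(z)$ and buoyancy $b_0(z)$, with $b_0'=N^2$. We assume that, for some $H>0$,
\begin{equation}\tag{A1}\label{A1}
U,N\in C^\infty(\R)\text{ are positive, and constant on }[H,\infty)\text{ and on }(-\infty,-1].
\end{equation}
The condition below the ground is only a convenience. Let $u=\psi_z$, $w=-\psi_x$ and $\Psi(z)=\int_0^zU$. If the flow tends to the background upstream and all streamlines come from there, then $\zeta=\Psi^{-1}(\psi)$ is the upstream height of a streamline and $b=b_0(\zeta)$. The vorticity equation says that $\Delta\psi-z(N^2/U)(\zeta)$ is constant on streamlines. This gives Long's equation
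\begin{equation}\label{eq:Long}
\Delta\psi=U'(\zeta)+(z-\zeta)\frac{N^2(\zeta)}{U(\zeta)}\quad\text{in }\Omega,\qquad\psi=0\quad\text{on }\partial\Omega .
\end{equation}
Conversely, each solution of \eqref{eq:Long} yields a solution of \eqref{eq:B}.

A \emph{Long flow} is a solution $\psi\in C^2(\overline\Omega)$ of \eqref{eq:Long} such that $\psi-\Psi$ is bounded and
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} $\psi(x,z)\to\Psi(z)$ as $x\to-\infty$, for every $z>0$;
\item\label{H2} $R^{-1}\int_R^{2R}\int_{-MR}^{-R/M}w^2\dd x\dd z\to0$ as $R\to\infty$, for every $M>1$.
\end{enumerate}
Condition \ref{H2} is a weak form of the absence of waves upstream. It holds if $w=o((x^2+z^2)^{-1/4})$ in upstream sectors, and also if $\int_0^\infty w^2\dd z\to0$ as $x\to-\infty$. No rate is required in \ref{H1}, and only boundedness is required downstream. The size of a Long flow is
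\[\delta:=\sup_\Omega|\psi-\Psi|+\|h\|.\]
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $U$ and $N$, unless we say otherwise. For small $\delta$, Schauder estimates give $\|\psi-\Psi\|_{C^2}\le C\delta$, and so $u>0$.

To flatten the ground, fix a smooth $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$, and put
\[\phi(x,z):=\psi\big(x,z+h(x)\chi(z)\big)-\Psi(z),\qquad z\ge0.\]
Then $\|\phi\|_{C^2}\le C\delta$, and $\phi=\psi-\Psi$ outside $[-1,1]\times[0,1]$. Equation \eqref{eq:Long} becomes
\begin{equation}\label{eq:main}
(\Delta+F)\phi=g:=G(z,\phi)+\cM(h,\phi)\quad\text{in }\R^2_+,\qquad\phi(x,0)=0.
\end{equation}
Here $F=N^2/U^2-U''/U$ is the Scorer parameter and, with $\zeta=\Psi^{-1}(\Psi(z)+\phi)$,
\begin{align*}
G(z,\phi)&=F\phi+U'(\zeta)-U'(z)+(z-\zeta)(N^2/U)(\zeta),\\
\cM(h,\phi)&=(\Delta-\Delta_h)(\Psi+\phi)+h\chi\,(N^2/U)(\zeta),\\
\Delta_h&=\Big(\partial_x-\frac{h'\chi}{1+h\chi'}\partial_z\Big)^2+\Big(\frac1{1+h\chi'}\partial_z\Big)^2.
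\end{align*}
For small $\phi$ the function $G$ vanishes when $z\ge H+\frac12$. Thus $g$ is supported in the strip $\mathcal S=\R\times[0,H_1]$, where $H_1=H+1$. From $\zeta-z=\phi/U-U'\phi^2/(2U^3)+O(\phi^3)$ we get
\begin{equation}\label{eq:Q}
G=Q(z)\phi^2+O(\phi^3),\qquad Q=\frac{FU'+U'''-2(N^2/U)'}{2U^2}.
\end{equation}
The term $\cM$ is supported in $[-1,1]\times[0,1]$. Expanding in $h$ and using $U''+FU=N^2/U$, we find
\begin{equation}\label{eq:M}
\begin{gathered}
\cM(h,0)=(\Delta+F)(h\chi U)+O(\|h\|^2),\\
|\cM(h,\phi)-\cM(h,\tilde\phi)|\le C\|h\|\sum_{j\le2}|\nabla^j(\phi-\tilde\phi)|.
\end{gathered}
\end{equation}

\section{Formal derivation of the obstruction}\label{sec:formal}

\subsection{The transform and the Green's operator}
Let $l^2$, with $l>0$, be the value of $F$ on $[H,\infty)$. Put $\cA=\partial_z^2+F$, and let $L=l^2-\cA$ on $L^2(0,\infty)$ with the Dirichlet condition. We write $\ip{y}{\tilde y}=\int_0^\infty y\tilde y\dd z$. Let $v(z,\lambda)$ solve $Lv=\lambda v$ with $v(0)=0$ and $v_z(0)=1$. Our second assumption is
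\begin{equation}\tag{A2}\label{A2}
v_z(H,0)\ne0 .
\end{equation}
It excludes only the borderline profiles at which an eigenvalue emerges from the continuous spectrum $[0,\infty)$.

The operator $L$ has finitely many eigenvalues $\lambda_1<\dots<\lambda_n<0$, where $n\geq0$. Its real normalized eigenfunctions $v_1,\dots,v_n$ are the \emph{trapped modes}, with wavenumbers $\kappa_j=\sqrt{l^2-\lambda_j}>l$. By Weyl--Titchmarsh theory \cite{Titchmarsh,CW}, the projection $P_cy=y-\sum_{j\ge1}\ip y{v_j}v_j$ equals $\int_0^\infty E(\lambda)y\dd\lambda$, with spectral density
\begin{equation}\label{eq:E}
\begin{gathered}
E(\lambda)y=\sigma(\lambda)\ip y{v(\cdot,\lambda)}v(\cdot,\lambda),\\
\sigma(\lambda)=\frac{\sqrt\lambda}{\pi\big(v_z(H,\lambda)^2+\lambda v(H,\lambda)^2\big)}.
\end{gathered}
\end{equation}
The transform turns $\Delta+F$ into $\partial_x^2+l^2-\lambda$. As in \cite{CW} we choose the fundamental solutions
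\[K_\lambda(x)=-\frac{e^{-\mu|x|}}{2\mu}\quad(\lambda=l^2+\mu^2),\qquad K_\lambda(x)=1_{x>0}\frac{\sin kx}{k}\quad(\lambda=l^2-k^2),\]
where $\mu,k>0$. The continuous part of the Green's operator is then $\cK(x)=\int_0^\infty K_\lambda(x)E(\lambda)\dd\lambda$, that is,
\begin{equation}\label{eq:K}
\cK(x)=-\int_0^\infty e^{-\mu|x|}E(l^2+\mu^2)\dd\mu+2\cdot1_{x>0}\int_0^l\sin(kx)E(l^2-k^2)\dd k.
\end{equation}
The two pieces meet at $\lambda=l^2$. We set $v_0=v(\cdot,l^2)$, $\sigma_0=\sigma(l^2)>0$ and $E_0=E(l^2)$. The bounded function $v_0$ solves $\cA v_0=0$ and describes a columnar disturbance, one that does not depend on $x$. Finally, we define
\begin{equation}\label{eq:gamma}
\gamma_j:=\int_0^\infty Q\,v_j^2\,v_0\dd z,\qquad j=1,\dots,n.
\end{equation}

\subsection{The mean flow of a lee wave train}
This subsection is heuristic and is not used in the proofs. For large $|x|$ the first term of \eqref{eq:K} is close to $-E_0/|x|$ and the second to $2\cdot1_{x>0}E_0/x$. Hence $\cK(x)\approx E_0/x$ on both sides. A lee wave $A\cos(\kappa_1x)v_1(z)$ occupying $0<x<\ell$ gives $G$ the mean value $\frac12A^2Qv_1^2$ there. At a point far upstream this source produces the disturbance
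\[\tfrac12\sigma_0\gamma_1A^2\,v_0(z)\log\Big|\frac{x}{x-\ell}\Big|,\]
which diverges as $\ell\to\infty$ unless $\gamma_1=0$. The divergence alone proves nothing, since it becomes significant only when $\log\ell\sim A^{-2}$. Over such distances, terms of higher order might cancel the source or damp the wave. We shall show that they do neither.

\section{Examples}\label{sec:ex}

\subsection{No trapped mode}
If $F\le l^2$, then $L\ge0$ and $v_z(\cdot,0)\ge1$, so $n=0$ and \eqref{A2} holds. An example is a uniform wind in a troposphere that lies below a more stable stratosphere.

\subsection{Scorer's two-layer atmosphere}
Let $U=1$, and let $N=l_1$ below $H$ and $N=l<l_1$ above $H$, with
\[\frac\pi2<H\sqrt{l_1^2-l^2}<\frac{3\pi}2 .\]
Then $v(z,0)$ is a multiple of $\sin(z\sqrt{l_1^2-l^2})$ below $H$, is affine and not constant above $H$, and has exactly one positive zero. So $n=1$ and \eqref{A2} holds. Both properties survive if we smooth the jump monotonically in a thin layer below $H$. As the layer shrinks, $Q=-F'$ tends to a point mass of size $l_1^2-l^2$ at $H$, while $v_0$ and $v_1$ converge locally uniformly. Therefore
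\[\gamma_1\to(l_1^2-l^2)\,v_1(H)^2\,\frac{\sin(l_1H)}{l_1}.\]
Since $v_1(H)\neq0$, we have $\gamma_1\ne0$ for thin transition layers whenever $l_1H\notin\pi\mathbb Z$.

\subsection{General profiles}
The conditions $n=1$, \eqref{A2} and $\gamma_1\ne0$ together persist under $C^3$-small changes of $U$ and $N$ in a bounded layer. The last condition is also dense.

\begin{proposition}
Let \eqref{A1} and \eqref{A2} hold, with $n=1$ and $\gamma_1=0$. There is $\eta\in C_c^\infty((H,H+1))$ such that replacing $N^2$ by $N^2+tU^2\eta$ gives $\gamma_1\neq0$ for all small $t\neq0$.
\end{proposition}

\begin{proof}
The replacement adds $t\eta$ to $F$ and $-t\eta'/U$ to $Q$. Normalize $v_1$ by $v_1'(0)=1$, which multiplies $\gamma_1$ by a positive factor. On $[0,H]$ the function $v_0$ is unchanged, and $v_1$ depends on $t$ only through $\lambda_1$, whose derivative at $t=0$ is $-\int\eta v_1^2/\int v_1^2$. So there is a constant $c$, independent of $\eta$, with
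\[\frac{\mathrm d\gamma_1}{\mathrm dt}\Big|_{t=0}=\int\eta\Big(\frac{(v_1^2v_0)'}U-cv_1^2\Big)\dd z=\int\eta v_1^2\Big(\frac{v_0'-2\sqrt{-\lambda_1}\,v_0}U-c\Big)\dd z.\]
Above $H$ the last numerator is a nonzero sinusoid. Hence the integral is nonzero for some $\eta$.
\end{proof}

\section{Rigorous analysis}\label{sec:rig}

From now on \eqref{A1} and \eqref{A2} are in force. Fix $\nu>0$ smaller than every $\sqrt{-\lambda_j}$, and small enough for Appendix~\ref{app:B}. We use the following spaces of functions of $z>0$:
\[X=e^{-\nu z}L^2,\qquad X^2=e^{-\nu z}(H^2\cap H^1_0),\qquad Y=e^{\nu z}L^2,\qquad Y^{-2}=(X^2)^*.\]
All convolutions are in $x$. The weight $\omega(x)=(1+|x|)^{-3/2}$ satisfies $\omega*\omega\le C\omega$. Fix a real even Schwartz function $\varrho$ such that $\hat\varrho$ is supported in $(-l/2,l/2)$ and equals $1$ near $0$, and let $\cH=\varrho*\mathrm{p.v.}\frac1x$. Then $\hat\cH=-i\pi\operatorname{sgn}(k)\hat\varrho$, and $\cH-1/x$ decays rapidly at infinity with all its derivatives. Put
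\[\cK_1=\cK-\cH E_0,\qquad\cK_2(x)=\int_{-\infty}^x\cK_1-1_{x>0}\int_\R\cK_1 .\]

Let $\Sigma=\{0,\pm l,\pm\kappa_1,\dots,\pm\kappa_n\}$. For real $k\notin\Sigma$ and compactly supported $y$, let $\cR(k)y$ be the solution $V$ of $(\cA-k^2)V=y$, $V(0)=0$, that is a multiple of $e^{\Lambda(k)z}$ for large $z$. Here
\[\Lambda(k)=-\sqrt{k^2-l^2}\quad(|k|>l),\qquad\Lambda(k)=i\operatorname{sgn}(k)\sqrt{l^2-k^2}\quad(|k|<l).\]
The homogeneous problem has only the trivial solution: for $|k|>l$ because $l^2-k^2$ is not an eigenvalue, and for $|k|<l$ because $v$ is real. So $\cR(k)$ is well defined and smooth in $k$, and the limit $\cR(0+)$ exists. It is symmetric for the bilinear pairing $\ip\cdot\cdot$.

The following properties of the kernel are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:K}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The kernel $\cK_1$ is continuous. As operators from $X$ to $Y$, each of $\cK_1(x)$, $\cK_1'(x)$, $\cK_2(x)$ has norm at most $C\omega(x)$.
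\item The operators $\cK(x)\colon X\to L^\infty$ and $\cK'(x)\colon L^2\to L^2$ are uniformly bounded and tend strongly to $0$ as $x\to-\infty$. For $g\in L^1(\R;X)$, the function $\phi=\cK*g$ is a weak solution of $(\Delta+F)\phi=P_cg$, $\phi(x,0)=0$.
\item If $y\in C^1_b(\R;X^2)$ and $(\Delta+F)y=g_1+\partial_xg_2$ with $g_1,g_2\in C_b(\R;X)$, then
\[P_cy=\cH''*E_0y+\cK_1*g_1+\cK_1'*g_2 .\]
\item For $k\notin\Sigma$ and compactly supported $y\in L^2$,
\[\widehat{\cK'}(k)y=ik\Big(\cR(k)y-\sum_{j=1}^n\frac{\ip y{v_j}v_j}{\kappa_j^2-k^2}\Big).\]
\end{enumerate}
\end{lemma}

The source $g$ of a Long flow is merely bounded, so $\cK*g$ need not converge. The next lemma replaces that formula. We denote by $\mathbb H^\infty$ the algebra of bounded holomorphic functions on the upper half of the complex $x$-plane. Their boundary values are exactly the bounded functions with Fourier transform supported in $[0,\infty)$. With the Poisson mean
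\[[y]_R:=\frac1\pi\int_\R\frac{R\,y(x)}{x^2+R^2}\dd x,\]
every $f\in\mathbb H^\infty$ satisfies \cite[Ch.~I--II]{Garnett}
\begin{equation}\label{eq:Hardy}
f(iR)=[f]_R,\quad\log|f(iR)|\le[\log|f|]_R,\quad|f'(x+iR)|\le\|f\|_\infty/R.
\end{equation}

\begin{lemma}\label{lem:rep}
Consider a Long flow with $\delta$ small, and let $\alpha_j=\ip\phi{v_j}$. Then $\alpha_j''+\kappa_j^2\alpha_j=\ip g{v_j}$ for $1\le j\le n$, and
\begin{equation}\label{eq:rep}
\phi=\sum_{j=1}^n\alpha_j(x)v_j+s(x)v_0+\cK_1*g
\end{equation}
for a real function $s$ with $|s|\le C\delta$. If $\beta=-\pi\sigma_0\,\varrho*\ip g{v_0}$ and $f=s+i\beta$, then $f,f'\in\mathbb H^\infty$ and $f(x)\to0$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
The equation for $\alpha_j$ follows by pairing \eqref{eq:main} with $v_j$. Take $y\in C_c^\infty((0,\infty))$ and $c\in C_c^\infty(\R\setminus\Sigma)$, and set
\[V(x,\cdot)=\int c(k)e^{-ikx}\cR(k)y\dd k.\]
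Then $(\Delta+F)V=\hat c(x)y(z)$ and $V(x,0)=0$. Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Testing \eqref{eq:main} with $-\eta(z/R)V_x$ gives, for large $R$,
\begin{equation}\label{eq:test}
\iint\phi_x\,\hat c\,y+\iint gV_x=-\iint\phi_x\Big(\frac{2\eta'(z/R)}RV_z+\frac{\eta''(z/R)}{R^2}V\Big).
\end{equation}

We claim that the right side tends to $0$. The part of $V$ with $|k|>l$ decays exponentially in $z$ and rapidly in $x$. For large $z$ the other part is an oscillatory integral whose phase is stationary only where $x/z=-|k|/\sqrt{l^2-k^2}$. These values lie in a compact subset of $(-\infty,0)$. So for a suitable $M$ and $R\le z\le2R$, both $V$ and $V_z$ decay faster than any power of $|x|+R$ outside the box $B_R=[-MR,-R/M]\times[R,2R]$. By Plancherel's theorem they are bounded in $L^2_x$, uniformly in $z$. The box therefore contributes at most a constant times $R^{-1/2}\|w\|_{L^2(B_R)}$, which tends to $0$ by \ref{H2}.

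Thus the left side of \eqref{eq:test} vanishes. By the symmetry of $\cR(k)$, this says that $\widehat{\phi_x}=ik\cR(k)\hat g$ as distributions on $\R\setminus\Sigma$. The kernel $\cK'=\cK_1'+\cH'E_0$ is integrable. By Lemma~\ref{lem:K}(d), the bounded $Y$-valued function
\[W=\phi_x-\sum\alpha_j'v_j-\cK'*g\]
has Fourier transform supported in the finite set $\Sigma$, so it is a trigonometric polynomial in $x$. By \ref{H1} and the $C^2$ bound, $\phi$ and $\phi_x$ tend to $0$ in $Y$, and $g$ tends to $0$ in $X$, as $x\to-\infty$. Hence $W$ tends to $0$ there, and so $W=0$.

It follows that $\phi-\sum\alpha_jv_j-\cK_1*g$ has $x$-derivative $\cH'*E_0g$, a multiple of $v_0$. This function is $O(\delta)$ in $Y$ and tends to $0$ as $x\to-\infty$. We obtain \eqref{eq:rep}, the bound on $s$, and $f(-\infty)=0$. Finally,
\[f'=\sigma_0(\cH-i\pi\varrho)'*\ip g{v_0},\]
and $\cH-i\pi\varrho$ has Fourier transform $-i\pi(1+\operatorname{sgn}k)\hat\varrho$. So $f$ and $f'$ are bounded and have Fourier transforms supported in $[0,l/2]$.
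\end{proof}

We also need a way to pass from boundedness to square integrability.

\begin{lemma}\label{lem:L2}
Let $f\in\mathbb H^\infty$ with $\sup_{R>1}R|f(iR)|<\infty$. Suppose that $m\in L^\infty(\R)$ and $J\in L^2(\R)$ are nonnegative and that
\[m\le C_0|\Real f|+C_0\,\omega*(\delta m+J),\qquad|\Imag f|\le C_0\,\omega*(\delta m+J).\]
If $\delta$ is small in terms of $C_0$, then $\|m\|_2\le C\|J\|_2$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $\varpi_R=(1+x^2/R^2)^{-1/2}$. Applying \eqref{eq:Hardy} to $f^2$ gives
\begin{equation}\label{eq:ReIm}
\|\varpi_R\Real f\|_2^2-\|\varpi_R\Imag f\|_2^2=\pi R\Real\big(f(iR)^2\big)\to0\quad\text{as }R\to\infty.
\end{equation}
We have $\|\varpi_R-\varpi_R(\cdot-t)\|_2\le C\min(|t|R^{-1/2},R^{1/2})$, and the integral of this bound against $\omega(t)$ is bounded uniformly in $R\ge1$. By Minkowski's inequality,
\[\|\varpi_R(\omega*m)\|_2\le C\|\varpi_Rm\|_2+C\|m\|_\infty .\]
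The hypotheses now yield
\[\|\varpi_Rm\|_2\le C\delta\|\varpi_Rm\|_2+C(\|m\|_\infty+\|J\|_2)+o(1).\]
The left side is finite. Absorbing the first term and letting $R\to\infty$, we get $m\in L^2$, hence $\Imag f\in L^2$. Then \eqref{eq:ReIm} gives $\|\Real f\|_2=\|\Imag f\|_2$, and Young's inequality gives $\|m\|_2\le C\delta\|m\|_2+C\|J\|_2$.
\end{proof}

The last lemma provides exact periodic waves over flat ground, riding on a columnar disturbance. They are labeled by $\xi=(a,s)\in\C\times\R$. For a function $y$ of $\xi$, let $Dy$ be its differential, and let $y_\theta=\partial_\theta y$ be the derivative of $y(e^{i\theta}a,s)$ at $\theta=0$. Let $y\mn$ be the mean of $y(e^{i\theta}a,s)$ over $\theta$, and let $y\os=y-y\mn$ be the oscillatory part. The proof is in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:per}
Let $n=1$. Near $\xi=0$ there are a smooth real function $\sk=\sk\mn$ with $\sk(0)=\kappa_1$ and a map $\Phi$, with $\Phi\mn$ smooth into $C^2_b([0,\infty))$ and $\Phi\os$ smooth into $X^2$, having the following properties. With $\cD=\sk\partial_\theta$ and $\Gamma=G(\cdot,\Phi)$,
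\begin{gather}
(\cD^2+\cA)\Phi=\Gamma,\quad\Phi|_{z=0}=0,\quad\Phi=(\Real a)v_1+sv_0+O(|\xi|^2),\label{eq:Phi}\\
P_c\Phi\mn=sv_0+\Big(\int_\R\cK_1\Big)\Gamma\mn.\label{eq:Phim}
\end{gather}
The wave action $I=\ip{\cD\Phi}{\Phi_\theta}\mn$ satisfies, for all $d\in\C\times\R$,
\begin{equation}\label{eq:DI}
DI\,d=\ip{D(\cD\Phi)d}{\Phi_\theta}-\ip{D\Phi\,d}{\cD\Phi_\theta}.
\end{equation}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let \eqref{A1} and \eqref{A2} hold. There is $\delta_0>0$, depending only on $U$ and $N$, such that the following holds for Long flows with $\delta\le\delta_0$, which we call small.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item (Existence and uniqueness.) Let $n=0$. Every ridge with $\|h\|$ sufficiently small carries exactly one small Long flow. It satisfies $\|\psi-\Psi\|_{C^2}\le C\|h\|$ and
\begin{equation}\label{eq:strong}
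\sup_{z>0}|\psi-\Psi|+\int_0^\infty w^2\dd z\to0\quad\text{as }x\to-\infty.
\end{equation}
\item (No persistent lee waves.) Let $n\ge1$, and let $\gamma_1,\dots,\gamma_n$ be all positive or all negative. Then every small Long flow satisfies
\[\lim_{R\to\infty}\frac1R\int_1^R\int_0^Z(\psi-\Psi)^2\dd z\dd x=0\quad\text{for every }Z>0.\]
\item (Nonexistence.) Let $n=1$ and $\gamma_1\neq0$. If a ridge $h$ carries a small Long flow, then
\begin{equation}\label{eq:necessary}
|\hat h(\kappa_1)|\le C\delta^{1/2}\|h\|.
\end{equation}
Consequently, for every ridge $h_0$ with $\hat h_0(\kappa_1)\ne0$ there is $\delta_1>0$ such that no ridge $\varepsilon h_0$, $\varepsilon\ne0$, carries a Long flow with $\sup|\psi-\Psi|\le\delta_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}[leftmargin=*]
\item The condition $\hat h_0(\kappa_1)\ne0$ says precisely that linear theory predicts a trapped lee wave \cite{CW}. Note that $\delta_1$ does not depend on $\varepsilon$. So (c) also excludes flows of size $\varepsilon^{1/2}$, $1/|\log\varepsilon|$, or any other size that tends to zero.
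\item In the Boussinesq model waves do not amplify with altitude. By (a), the unbounded depth alone causes no difficulty.
\item For $n\ge2$ we prove only (b). Trapped modes may then exchange energy and radiate at difference wavenumbers, and our action argument does not cover this. We make no claim about flows of large amplitude or about the initial value problem.
\end{itemize}
\end{remark}

In all three proofs we write $J(x)=\|\cM(h,\phi)(x,\cdot)\|_X$. For a small Long flow, \eqref{eq:M} gives $J\le C\|h\|1_{[-1,1]}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\mathcal Z=(L^1\cap L^2)(\R;L^2(0,H_1))$. For $g\in\mathcal Z$ put $\phi=\cK*g$. Lemma~\ref{lem:K}(a),(b), the boundedness of $\hat\cH$, and local elliptic estimates give
\[\|\phi\|_{L^\infty(\R^2_+)}+\|\phi\|_{L^2(\R;Y)}+\|\phi\|_{H^2(\mathcal S)}\le C\|g\|_{\mathcal Z}.\]
Since $H^2(\mathcal S)$ embeds in $L^\infty\cap L^2_xL^\infty_z$, we have for small $\phi,\tilde\phi$
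\[\|G(\cdot,\phi)-G(\cdot,\tilde\phi)\|_{\mathcal Z}\le C\big(\|\phi\|_{H^2(\mathcal S)}+\|\tilde\phi\|_{H^2(\mathcal S)}\big)\|\phi-\tilde\phi\|_{H^2(\mathcal S)}.\]
Together with \eqref{eq:M}, this shows that $g\mapsto G(\cdot,\cK*g)+\cM(h,\cK*g)$ is a contraction on a ball of radius $C\|h\|$ in $\mathcal Z$. As $P_c$ is the identity, the fixed point gives a solution of \eqref{eq:main}, hence of \eqref{eq:Long}. Elliptic regularity gives the $C^2$ bound. Lemma~\ref{lem:K}(b) and dominated convergence give \eqref{eq:strong}, which implies \ref{H1} and \ref{H2}.

For uniqueness, take any small Long flow and any $t>0$, and put $m=\|\phi-\phi(\cdot-t)\|_Y$. Then
\[\|g-g(\cdot-t)\|_X\le C\delta m+J+J(\cdot-t).\]
By \eqref{eq:rep} and the last bound in \eqref{eq:Hardy}, Lemma~\ref{lem:L2} applies to $m$ and $f-f(\cdot-t)$. Thus $\|m\|_2\le C\|h\|$, uniformly in $t$. Letting $t\to\infty$ and using \ref{H1} and Fatou's lemma, we get $\phi\in L^2(\R;Y)$. Hence $g\in L^2(\R;X)$ and $f\in L^2$.

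Now let $\phi^*,g^*,f^*$ be the differences of these quantities for two small Long flows over the same ridge. Since $f^*\in L^2$ has only nonnegative frequencies, $\|\Real f^*\|_2=\|\Imag f^*\|_2\le C\|g^*\|_2$. By \eqref{eq:rep} and elliptic estimates,
\[\|\phi^*\|_{L^2(\R;Y)}+\|\phi^*\|_{H^2(\mathcal S)}\le C\|g^*\|_2\le C\delta_0\|\phi^*\|_{H^2(\mathcal S)}.\]
So $\phi^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Here $o(1)$ refers to $R\to\infty$ for a fixed flow. For bounded $y$ and $\vartheta\in L^1$ we have $[\vartheta*y]_R=[y]_R\int\vartheta+o(1)$, and hence $[(\omega*y)^2]_R\le C[y^2]_R+o(1)$. If $y'$ is bounded as well, then $[y']_R=o(1)$.

The Poisson measure gives mass $\frac12+o(1)$ to each half-line $x<x_0$, and $f(-\infty)=0$. The inequality for $\log|f|$ in \eqref{eq:Hardy} therefore shows that $f(iR)\to0$; this is Lindel\"of's theorem. Taking the imaginary part of $[f]_R$ and the real part of $[f^2]_R$, we obtain
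\begin{equation}\label{eq:Lind}
[\ip g{v_0}]_R=o(1),\qquad[s^2]_R=[\beta^2]_R+o(1).
\end{equation}

Let $\mathcal E_R=[\|\phi\|_Y^2]_R$. Since $\|g\|_X\le C\delta\|\phi\|_Y+J$, we have $[\|g\|_X^2]_R\le C\delta^2\mathcal E_R+o(1)$. The same bound follows for $[\beta^2]_R$, then for $[s^2]_R$, and by \eqref{eq:rep}
\begin{equation}\label{eq:slave}
\Big[\big\|\phi-\sum\alpha_jv_j\big\|_Y^2\Big]_R\le C\delta^2\mathcal E_R+o(1).
\end{equation}
In particular $\mathcal E_R\le C\sum[\alpha_j^2]_R+o(1)$. For $i\ne j$, the identity
\[(\alpha_i'\alpha_j-\alpha_i\alpha_j')'=(\kappa_j^2-\kappa_i^2)\alpha_i\alpha_j+\alpha_j\ip g{v_i}-\alpha_i\ip g{v_j}\]
gives $[\alpha_i\alpha_j]_R=O(\delta\mathcal E_R)+o(1)$. By \eqref{eq:Q},
\[\ip g{v_0}=\int_0^\infty Q\phi^2v_0\dd z+O(\delta\|\phi\|_Y^2+J).\]
We take the Poisson mean and use \eqref{eq:Lind}, \eqref{eq:slave} and the Cauchy--Schwarz inequality. The result is
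\[\sum_{j=1}^n\gamma_j[\alpha_j^2]_R=O(\delta\mathcal E_R)+o(1).\]
If the $\gamma_j$ have a common sign, then $\mathcal E_R\le C\delta\mathcal E_R+o(1)$. So $\mathcal E_R\to0$, which implies (b).

For later use, note that also $[s^2]_R\to0$ and $[(\alpha_j')^2]_R=-[\alpha_j\alpha_j'']_R+o(1)\to0$. Therefore
\begin{equation}\label{eq:liminf}
\liminf_{x\to+\infty}\big(|\alpha_1|+|\alpha_1'|+|s|\big)=0.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We show that a lee wave created by the ridge cannot decay, and compare this with \eqref{eq:liminf}.

\emph{Step 1: Modulation.}
Let $s(x)$ be as in Lemma~\ref{lem:rep}. Define $\xi(x)=(a(x),s(x))$ by
\[\ip{\Phi(\xi)}{v_1}=\alpha_1,\qquad\ip{\cD\Phi(\xi)}{v_1}=\alpha_1'.\]
Since $\ip{v_0}{v_1}=0$, the left sides are $\Real a+O(|\xi|^2)$ and $-\kappa_1\Imag a+O(|\xi|^2)$. By the implicit function theorem $a$ is well defined and belongs to $C^1_b$, with
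\[|\xi|\le C(|\alpha_1|+|\alpha_1'|+|s|)\le C\delta.\]
Thus $a\to0$ as $x\to-\infty$ and, by \eqref{eq:liminf}, along a sequence tending to $+\infty$.

From now on, functions of $\xi$ are evaluated at $\xi(x)$. Put $d_a=a'-i\sk a$ and $d=(d_a,s')$, so that $\partial_xy=\cD y+Dy\,d$ for any such function $y$. Let
\[r=\phi-\Phi,\qquad r_1=\phi_x-\cD\Phi,\qquad q=g-\Gamma.\]
Then $\ip r{v_1}=\ip{r_1}{v_1}=0$, and \eqref{eq:main} and \eqref{eq:Phi} give
\begin{equation}\label{eq:r}
\partial_xr=r_1-D\Phi\,d,\qquad\partial_xr_1=-\cA r+q-D(\cD\Phi)d.
\end{equation}
Pairing with $v_1$ yields $\Real d_a=O(\delta|d|)$ and $-\kappa_1\Imag d_a=\ip q{v_1}+O(\delta|d|)$, that is,
\begin{equation}\label{eq:da}
d_a=-\frac i{\kappa_1}\ip q{v_1}+O(\delta|d|).
\end{equation}

Introduce the bounded functions
\[m=\|r\|_Y+|s'|,\qquad\Theta=\delta m+J.\]
We have $\|q-\cM\|_X\le C\delta m$, so \eqref{eq:da} gives
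\begin{equation}\label{eq:Theta}
\|q\|_X+|d_a|+\delta|d|\le C\Theta .
\end{equation}
If $y$ is smooth and $y\mn=0$, then $y(0,s)=0$, and hence
\begin{equation}\label{eq:osc}
\|Dy\,d\|\le C_y(|d_a|+|a||s'|)\le C_y\Theta.
\end{equation}
This applies to $\Phi\os$, $\cD\Phi$, $\Phi_\theta$ and $\cD\Phi_\theta$, in the norm of $X^2$. Also, $\cD\Gamma\mn=0$ and $\Gamma=O(|\xi|^2)$, so
\begin{equation}\label{eq:Gm}
\|\partial_x\Gamma\mn\|_X=\|D\Gamma\mn d\|_X\le C\delta|d|\le C\Theta.
\end{equation}

\emph{Step 2: Low frequencies of oscillatory terms.}
Let $y$ be a smooth scalar function of $\xi$ with $y\mn=0$, and let $\vartheta$ be a Schwartz function with $\hat\vartheta$ supported in $[-l,l]$. We claim that
\begin{equation}\label{eq:low}
|\vartheta*y(\xi(\cdot))|\le C_{y,\vartheta}\;\omega*\Theta .
\end{equation}
Let $T_t\xi=(e^{i\sk(\xi)t}a,s)$. The function $t\mapsto y(T_t\xi)$ contains only the frequencies $j\sk$ with $j\neq0$, and $\sk>l$. Hence $\int\vartheta(t)y(T_{-t}\xi(x))\dd t=0$. Differentiating $y(T_{\tau-t}\xi(x-\tau))$ in $\tau$, we find
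\[y(\xi(x-t))-y(T_{-t}\xi(x))=-\int_0^tD(y\circ T_{\tau-t})(\xi(x-\tau))\,d(x-\tau)\dd\tau .\]
Since $DT_t\,d=(e^{i\sk t}(d_a+ita\,D\sk\,d),s')$, the argument for \eqref{eq:osc} bounds the integrand by $C_y(1+|t|)\Theta(x-\tau)$. Integrating against $\vartheta(t)$ proves \eqref{eq:low}.

\emph{Step 3: The remainder is square integrable.}
By \eqref{eq:Phi},
\[(\Delta+F)\Phi\os=\Gamma\os+D(\cD\Phi)d+\partial_x(D\Phi\os d),\]
so Lemma~\ref{lem:K}(c) gives a formula for $P_c\Phi\os$. We subtract this formula and \eqref{eq:Phim} from $P_c\phi=sv_0+\cK_1*g$. Using $r=P_cr$ and $\cK_1*\Gamma\mn-(\int\cK_1)\Gamma\mn=\cK_2*\partial_x\Gamma\mn$, we obtain
\[r=\cK_1*\big(q-D(\cD\Phi)d\big)-\cK_1'*(D\Phi\os d)+\cK_2*\partial_x\Gamma\mn-\cH''*E_0\Phi\os .\]
In the last term write $\cH''=\cH''*\vartheta$, with $\vartheta$ as in Step 2 and $\hat\vartheta=1$ on the support of $\hat\varrho$. Lemma~\ref{lem:K}(a) and \eqref{eq:Theta}--\eqref{eq:low} then give
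\begin{equation}\label{eq:rbound}
\|r\|_Y\le C\,\omega*\Theta .
\end{equation}
In the same way,
\[\beta'=-\pi\sigma_0\big(\varrho*\ip{\partial_x\Gamma\mn}{v_0}+\varrho'*\ip{\Gamma\os}{v_0}+\varrho'*\ip q{v_0}\big)\]
satisfies $|\beta'|\le C\,\omega*\Theta$. By \eqref{eq:Hardy}, Lemma~\ref{lem:L2} applies to $m$ and $f'=s'+i\beta'$. We conclude that
\begin{equation}\label{eq:mL2}
\|m\|_2+\|\Theta\|_2\le C\|h\|.
\end{equation}

Next, \eqref{eq:r} gives
\[(1+\partial_x)(r_1-r)=-r-\cA r+q+D\Phi\,d-D(\cD\Phi)d.\]
The right side has $Y^{-2}$-norm at most $C(m+\Theta)$. Since $r_1-r$ is bounded, it is the convolution of the right side with $1_{x>0}e^{-x}$. With \eqref{eq:rbound} and \eqref{eq:mL2} this shows that
\begin{equation}\label{eq:m1}
m_1:=\|r\|_Y+\|r_1\|_{Y^{-2}}\quad\text{satisfies}\quad\|m_1\|_2+\|m_1\|_\infty\le C\|h\|.
\end{equation}

\emph{Step 4: The action is almost conserved.}
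Define
\[\mathcal I(x)=I+\ip{r_1}{\Phi_\theta}-\ip r{\cD\Phi_\theta}.\]
In $X^2$ we have $\Phi_\theta=-(\Imag a)v_1+O(\delta|a|)$ and $\cD\Phi_\theta=-\kappa_1(\Real a)v_1+O(\delta|a|)$. Since $r$ and $r_1$ are orthogonal to $v_1$, it follows from \eqref{eq:m1} that
\begin{equation}\label{eq:Ia}
\big|\mathcal I-\tfrac12\kappa_1|a|^2\big|\le C\delta|a|\big(|a|+\|h\|\big).
\end{equation}

Let $\mathcal L=-\cA+G_\phi(\cdot,\Phi)$. Applying $\partial_\theta$ to \eqref{eq:Phi} gives $\cD^2\Phi_\theta=\mathcal L\Phi_\theta$. Moreover, $-\cA r+q=\mathcal Lr+q_2+\cM$, where $|q_2|\le Cr^2$ and $q_2$ is supported in $\mathcal S$. By \eqref{eq:r} and $\cD I=0$,
\begin{align*}
\mathcal I'={}&DI\,d+\ip{\mathcal Lr+q_2+\cM-D(\cD\Phi)d}{\Phi_\theta}+\ip{r_1}{\cD\Phi_\theta+D\Phi_\theta\,d}\\
&-\ip{r_1-D\Phi\,d}{\cD\Phi_\theta}-\ip r{\mathcal L\Phi_\theta+D(\cD\Phi_\theta)d}\\
={}&\ip{q_2+\cM}{\Phi_\theta}+\ip{r_1}{D\Phi_\theta\,d}-\ip r{D(\cD\Phi_\theta)d}.
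\end{align*}
All terms of first order in $(r,r_1,d)$ have canceled, by \eqref{eq:DI} and the symmetry of $\mathcal L$. For $|x|\ge1$ we have $\cM=0$ and $\Theta=\delta m$, so \eqref{eq:osc} gives $|\mathcal I'|\le C\delta\,m\,m_1$. Therefore
\[\int_{|x|\ge1}|\mathcal I'|\dd x\le C\delta\|h\|^2 .\]
By Step 1 and \eqref{eq:Ia}, $\mathcal I$ tends to $0$ along sequences going to $-\infty$ and to $+\infty$. Hence $|\mathcal I(\pm1)|\le C\delta\|h\|^2$, and \eqref{eq:Ia} gives
\begin{equation}\label{eq:ends}
|a(\pm1)|\le C\delta^{1/2}\|h\|.
\end{equation}

\emph{Step 5: Crossing the ridge.}
The function $|a|$ changes at a rate of at most $|d_a|\le C\Theta$, so $|a|\le C\|h\|$ on $[-1,1]$. On this interval, \eqref{eq:da}, \eqref{eq:M} and $\sk=\kappa_1+O(\delta)$ give
\[(e^{-i\kappa_1x}a)'=-\frac i{\kappa_1}e^{-i\kappa_1x}\ip{(\Delta+F)(h\chi U)}{v_1}+O\big(\delta m+\delta\|h\|\big).\]
Integration by parts in $z$ shows that
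\[\ip{(\Delta+F)(h\chi U)}{v_1}=(h''+\kappa_1^2h)\ip{\chi U}{v_1}+U(0)v_1'(0)h.\]
Integrating over $[-1,1]$ and using \eqref{eq:mL2}, we arrive at
\[e^{-i\kappa_1}a(1)-e^{i\kappa_1}a(-1)=-\frac i{\kappa_1}U(0)v_1'(0)\hat h(\kappa_1)+O(\delta\|h\|).\]
Since $v_1'(0)\neq0$, this and \eqref{eq:ends} prove \eqref{eq:necessary}.

Finally, let $h=\varepsilon h_0$ with $\varepsilon\ne0$. On the ground, $|\psi-\Psi|=|\Psi(h)|\ge|h|\min U$. So $\delta\le C_1\sup|\psi-\Psi|$, where $C_1$ depends on $h_0$ but not on $\varepsilon$. If $\sup|\psi-\Psi|\le\delta_1\le\delta_0/C_1$, then \eqref{eq:necessary} gives $|\hat h_0(\kappa_1)|\le C(C_1\delta_1)^{1/2}\|h_0\|$. This is false for small $\delta_1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:K}}\label{app:A}

The function $v$ is entire in $\lambda$. For $\lambda$ in a compact subset of $[0,\infty)$, each of its derivatives grows at most polynomially in $z$. By \eqref{eq:E} and \eqref{A2}, $\lambda^{-1/2}E(\lambda)\colon X\to Y$ is therefore smooth on $[0,\infty)$. For bounded $\lambda$ we also have $|v|\le C\min(z,\lambda^{-1/2})$, so $E(\lambda)\colon X\to L^\infty$ is bounded there.

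(a) We split \eqref{eq:K} into four parts. By the spectral theorem, the part with $\mu\ge1$ has norm $O(e^{-|x|})$ from $L^2$ to $H_0^1$, and its $x$-derivative has norm $O(e^{-|x|})$ on $L^2$. Since $E(l^2+\mu^2)=E_0+O(\mu^2)$, the part with $\mu\le1$ equals $-E_0/|x|+O(|x|^{-3})$ for large $|x|$, and its derivative is $O(x^{-2})$.

The $k$-integral is divided by a smooth partition of unity. By repeated integration by parts, the piece supported away from $k=l$ equals $2E_0/x+O(x^{-3})$ as $x\to+\infty$, and its derivative is $O(x^{-2})$. The remaining piece has the form
\[\int_0^l\sin(kx)\sqrt{l-k}\,S(k)\dd k,\]
with $S$ smooth and zero near $k=0$. Such an endpoint integral is $O(x^{-3/2})$. The same holds for its derivative and for its primitive vanishing at $+\infty$, in which $\sin(kx)$ is replaced by $k\cos(kx)$ and by $-k^{-1}\cos(kx)$.

The leading terms add up to $E_0/x$ for both signs of $x$, and $\cH E_0$ removes them. Near $x=0$ all four parts are Lipschitz. This proves (a).

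(b) The claims about $\cK(x)$ follow from the $H^1_0$ bound for $\mu\ge1$ and the $L^\infty$ bound on $E(\lambda)$ for the other parts. Those about $\cK'(x)$ follow from the spectral theorem, because $|K_\lambda'|\le1$ and $K_\lambda'(x)\to0$ as $x\to-\infty$. The same splitting shows that $\cK*g$ is locally in $H^1$ and vanishes at $z=0$. The equation follows from $\cA E(\lambda)=(l^2-\lambda)E(\lambda)$ and the fact that $K_\lambda$ is a fundamental solution.

(c) Let first $y\in C_c^\infty(\R;X^2)$. Then $E(\lambda)(\Delta+F)y=(\partial_x^2+l^2-\lambda)E(\lambda)y$. Convolving with $K_\lambda$ and integrating in $\lambda$ gives $\cK*(\Delta+F)y=P_cy$. Taking $\lambda=l^2$ gives $\cH*E_0(\Delta+F)y=\cH''*E_0y$. The formula follows. For general $y$, mollify in $x$ and multiply by a cutoff $\eta(x/R)$. As $\cH''$, $\cK_1$ and $\cK_1'$ are integrable, we can let $R\to\infty$ and then remove the mollifier.

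(d) Multiply the second term of \eqref{eq:K} by $e^{-\epsilon x}$, with $\epsilon>0$. Its Fourier transform is then
\[\int_0^{l^2}\frac{E(\lambda)}{l^2-\lambda-(k-i\epsilon)^2}\dd\lambda .\]
The derivative of the first term has Fourier transform
\[ik\int_{l^2}^\infty\frac{E(\lambda)}{l^2-\lambda-k^2}\dd\lambda,\]
which is analytic near each real $k\neq0$. Both terms have integrable derivatives, by the proof of (a). Hence
\[\widehat{\cK'}(k)y=ik\lim_{\epsilon\downarrow0}\big(l^2-(k-i\epsilon)^2-L\big)^{-1}P_cy .\]
For large $z$, the resolvent applied to $y$ is a multiple of $\exp(-z\sqrt{(k-i\epsilon)^2-l^2})$, where the root has positive real part. The exponent tends to $\Lambda(k)z$, so this function tends to $\cR(k)y$. Subtracting the contributions of the eigenfunctions gives (d). \qed

\section{Proof of Lemma~\ref{lem:per}}\label{app:B}

Let $\cR_0=\Real\cR(0+)$. For real $y$ supported in $[0,H_1]$, the function $\cR_0y$ is bounded, vanishes at $0$, and solves $\cA\cR_0y=y$. Divide the formula of Lemma~\ref{lem:K}(d) by $ik$, take real parts, and let $k\downarrow0$. Since $\hat\cH$ is imaginary, we get
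\begin{equation}\label{eq:R0}
\cR_0y=\Big(\int_\R\cK_1\Big)y+\kappa_1^{-2}\ip y{v_1}v_1 .
\end{equation}

We use a Lyapunov--Schmidt reduction. Let $\mathcal W^j$ be the space of real functions of $(\theta,z)\in(\R/2\pi\mathbb Z)\times(0,\infty)$ that have zero mean in $\theta$ and lie in $e^{-\nu z}H^j$. In $\mathcal W^4$ we also impose the Dirichlet condition. Let $\Pi$ be the $L^2$-projection onto the span of $v_1\cos\theta$ and $v_1\sin\theta$.

On the $j$-th harmonic, $\kappa_1^2\partial_\theta^2+\cA$ acts as $l^2-j^2\kappa_1^2-L$. This is invertible for $|j|\ge2$, and invertible on $v_1^\perp$ for $|j|=1$. With elliptic regularity it follows that $\kappa_1^2\partial_\theta^2+\cA+\Pi\colon\mathcal W^4\to\mathcal W^2$ is an isomorphism when $\nu=0$. Conjugation by $e^{\nu z}$ changes it by $O(\nu)$, so the same is true for small $\nu>0$. Consequently $k^2\partial_\theta^2+\cA$ is an isomorphism between the kernels of $\Pi$ in these spaces, for $k$ near $\kappa_1$.

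We look for $P=P\mn(z)+\Real(ae^{i\theta})v_1+P^\perp$, with $P\mn\in H^4(0,H_1)$, $P^\perp\in\mathcal W^4$ and $\Pi P^\perp=0$, such that
\[P\mn=sv_0+\cR_0\,G(\cdot,P)\mn,\qquad(k^2\partial_\theta^2+\cA)P^\perp=(1-\Pi)\,G(\cdot,P)\os .\]
The map $P\mapsto G(\cdot,P)$ is smooth, quadratic at $0$, and involves only $z\le H_1$. The implicit function theorem gives a unique small solution, smooth in $(a,s,k)$. The first equation extends $P\mn$ to all $z\ge0$. Then $P$ solves $(k^2\partial_\theta^2+\cA)P=G(\cdot,P)$ if and only if
\[(\kappa_1^2-k^2)a=\mathcal B(a,s,k):=\frac1\pi\int_0^{2\pi}e^{-i\theta}\ip{G(\cdot,P)}{v_1}\dd\theta .\]

By uniqueness, rotating $a$ translates $P$ in $\theta$, and conjugating $a$ reflects $\theta$. So $\mathcal B$ commutes with rotations and with conjugation of $a$, and for real $a$ it is real and odd. A smooth even function is a smooth function of the square of its argument \cite{Whitney}. Hence $\mathcal B=a\,\mathcal B_1(|a|^2,s,k)$ with $\mathcal B_1$ smooth and real, and $\mathcal B_1(0,0,k)=0$. We solve $\kappa_1^2-k^2=\mathcal B_1$ for $k=\sk(\xi)$ and put $\Phi(\xi)=P|_{\theta=0}$. Then $P(\theta,\cdot)=\Phi(e^{i\theta}a,s)$, which gives \eqref{eq:Phi}. The range of $\cK_1$ is orthogonal to $v_1$, so \eqref{eq:Phim} follows from \eqref{eq:R0}.

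To prove \eqref{eq:DI}, let $P$ be the periodic wave with label $\xi+td$, let $P_1=\sk P_\theta$, and let a dot denote the $t$-derivative at $t=0$. The right side of \eqref{eq:DI} is the value at $\theta=0$ of
\[\Xi(\theta)=\ip{\dot P_1}{P_\theta}-\ip{\dot P}{P_{1\theta}}.\]
Since $I$ is the $\theta$-mean of $\ip{P_1}{P_\theta}$, an integration by parts shows that $\dot I$ is the $\theta$-mean of $\Xi$. It remains to see that $\Xi$ is constant. Differentiating $\sk P_\theta=P_1$ and $\sk P_{1\theta}=-\cA P+G(\cdot,P)$, and writing $\mathcal L=-\cA+G_\phi(\cdot,P)$, we get
\begin{gather*}
\sk\dot P_\theta=\dot P_1-\dot\sk P_\theta,\qquad\sk\dot P_{1\theta}=\mathcal L\dot P-\dot\sk P_{1\theta},\\
\sk P_{\theta\theta}=P_{1\theta},\qquad\sk P_{1\theta\theta}=\mathcal LP_\theta .
\end{gather*}
Hence $\sk\,\Xi'=\ip{\mathcal L\dot P}{P_\theta}-\ip{\dot P}{\mathcal LP_\theta}$. This vanishes, because both functions are zero at $z=0$ and $P_\theta$ decays exponentially. \qed

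\end{document}
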